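\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nub}{\overline{\nu}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the phase transition\\ for the biased tree-builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biased Tree Builder Random Walk (TBRW) attaches a random number of leaves, with mean $\nub\in(0,\infty]$, to its position before each jump, and has a bias $\rho$ towards the root. Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh proved that it is transient, null recurrent or positive recurrent according to whether $\rho$ is smaller than, equal to or larger than $1+2\nub$.

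We give a short and elementary proof of this theorem in full generality. The mean exit time from the current tree provides a supermartingale, which yields recurrence and positive recurrence. The gambler's ruin formula provides a scalar recursion for the mean number of jumps between two consecutive levels, which yields transience and null recurrence.

The recursion also gives an exact formula for the mean duration of the first excursion.
\end{abstract}

\noindent\textbf{AMS Classification 2020:} Primary 60K35, 60K37; Secondary 60G42

\section{Introduction}

The Tree Builder Random Walk (TBRW) moves on a tree which it enlarges as it goes, by attaching new leaves to the vertex it occupies. When there is no bias and the numbers of new leaves are i.i.d., the walk escapes at linear speed \cite{FIORR,IRVZ}, and finer results follow from its renewal structure \cite{Rib,AR}. Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS} added a bias towards the root and found exactly how strong it must be to make the walk recurrent. This note gives a simpler proof of their criterion.

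\medskip

The model has two parameters: a real number $\rho>0$, and a law $\nu$ on $\{0,1,\ldots\}$ with $\nu(0)<1$ and mean $\nub\in(0,\infty]$. The initial tree $\T_0$ is reduced to its root $o$, and $S_0=o$. The step from $(\T_n,S_n)$ to $(\T_{n+1},S_{n+1})$ has two parts.
\begin{itemize}
\item \emph{Growth.} We obtain $\T_{n+1}$ by attaching $\xi_n$ leaves to $S_n$, where $\xi_n$ has law $\nu$ and is independent of the past.
\item \emph{Jump.} If $S_n$ has $k$ children in $\T_{n+1}$, the walk goes to each of them with probability $1/(k+\rho)$, and to the father of $S_n$ with probability $\rho/(k+\rho)$.
\end{itemize}
The root is its own father, and a jump from $o$ to $o$ is called a \emph{crossing of the loop}. A return to the root can thus be understood in two ways, and we treat both. Set $\sigma_0=\tau_0=0$. For $k\geq1$, let $\sigma_k$ be the $k$-th time $n\geq 1$ such that $S_n=o$, and let $\tau_k$ be the $k$-th time $n\geq1$ such that $S_{n-1}=S_n=o$. These times are infinite when they do not exist.

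\begin{theorem}[{\cite[Theorem 1.1]{BCCLS}}]\label{main}
Let $\rho>0$ and $\nub\in(0,\infty]$.
\begin{itemize}
\item If $\rho<1+2\nub$, the walk is transient: almost surely, no vertex is visited infinitely often.
\item If $\rho\geq 1+2\nub$, the walk is recurrent: almost surely, all the vertices ever created are visited infinitely often. Moreover,
\begin{itemize}
\item if $\rho=1+2\nub$, then $\E[\sigma_k]=\E[\tau_k]=\infty$ for all $k\geq1$ (null recurrence);
\item if $\rho>1+2\nub$, then $\E[\sigma_k]\leq\E[\tau_k]<\infty$ for all $k\geq1$ (positive recurrence).
\end{itemize}
\end{itemize}
\end{theorem}

To our knowledge, the only earlier proof is that of \cite{BCCLS}. It builds the walk from a family of urns, identifies its local times with a branching process with infinitely many types, computes an eigenvector of the mean matrix, and appeals to the spectral theory of infinite non-negative matrices. A monotone coupling then covers the cases $\rho\leq1+\nub$ and $\nub=\infty$. The proof below uses none of these steps. It deals directly with the walk, and its only external inputs are textbook facts on martingales.

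\begin{remark}
\begin{itemize}
\item The proof explains the value of the threshold. In the recurrent regime, the walk observed on the path from the root to a new leaf is an ordinary biased walk on a segment. An edge created far from the root is therefore traversed about $2/(\rho-1)$ times on average before the next crossing of the loop. Each step creates $\nub$ edges on average, so it is responsible for about $2\nub/(\rho-1)$ later steps. This number equals $1$ when $\rho=1+2\nub$.
\item For $\rho\geq 1+2\nub$, equations \eqref{eq:tau} and \eqref{eq:ratio} below give
$$
\E[\tau_1]=1+2\sum_{d\geq1}\ \prod_{j=1}^d\frac{\nub\,(1-\rho^{-j})}{\rho-1-\nub\,(1-\rho^{-j})}.
$$
The factors converge to $\nub/(\rho-1-\nub)$, which is the eigenvalue found in \cite[Section 3]{BCCLS}.
\item The paper \cite{BCCLS} also contains limit theorems in the transient regime and height estimates in the positive recurrent regime. We do not revisit those results.
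\end{itemize}
\end{remark}

Several of our ingredients come from earlier work. The formula for mean hitting times on a fixed tree is classical (see \cite[Chapter 5]{AF}), and so is the drift argument of Foster \cite{Fos}. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} obtained super- and submartingales for walks in changing environments by evaluating a potential of the current network at the walker's position. Our approach to transience follows Collevecchio \cite{Col}, who studied walks on Galton--Watson trees: assume that the walk returns, solve a ruin problem along a ray, and count the visited vertices of one level. In particular, Lemma \ref{lem:level} is a form of his criterion, which we prove without his embedded branching process. Restarting the TBRW at a new leaf, and counting edge crossings up to a crossing of the loop, both appear in \cite{BCCLS}. What we add are the drift identity \eqref{eq:drift} and the recursion \eqref{eq:rec}.

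Section \ref{sec:tools} fixes the notation and establishes these two identities (Propositions \ref{prop:super} and \ref{prop:rec}). Theorem \ref{main} is deduced from them in Section \ref{sec:proof}.

\section{A supermartingale and a ruin problem related to the TBRW}\label{sec:tools}

\subsection{Notations}

The father of a vertex $v$ is written $v^0$, and its children, in order of creation, are written $v^1,v^2,\ldots$ All our trees are then subtrees of one countable tree, so we may fix a vertex before knowing whether it will be created. We write $|v|$ for the height of $v$ and $\sharp T$ for the number of vertices of a tree $T$. The relation $u\preceq v$ means that $u$ lies on the path from $o$ to $v$, and $u\prec v$ means that, in addition, $u\neq v$.

Let $\F_n$ be the $\sigma$-field generated by $(\T_i,S_i)_{i\leq n}$. Let $\G_n$ be generated by $\F_n$ and $\xi_n$: this is the information available between the growth and the jump. We write $\tau:=\tau_1$, and call \emph{first excursion} the steps made at the times $0\leq n<\tau$. We also set
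$$
q_d:=\rho^{-1}+\rho^{-2}+\cdots+\rho^{-d}\quad(d\geq1),\qquad q_\infty:=\lim_{d\to\infty}q_d .
$$
Since $q_\infty=1/(\rho-1)$ for $\rho>1$ and $q_\infty=\infty$ otherwise,
\begin{equation}\label{eq:threshold}
\rho\geq1+2\nub\iff 2\nub q_\infty\leq1,
\end{equation}
and the cases of equality correspond.

A vertex has no children when the walk first reaches it. The Markov property of $(\T_n,S_n)$ therefore gives the following \emph{restart property}.
\begin{itemize}
\item[(R)] Let $n\geq1$. Conditionally on $\F_n$, on the event $S_n\notin\{S_0,\ldots,S_{n-1}\}$, the process in the subtree rooted at $S_n$, run from time $n$ until the first jump from $S_n$ to its father, is distributed as the first excursion. That jump plays the role of the crossing of the loop.
\end{itemize}
Besides optional stopping and the convergence of non-negative supermartingales, we use two theorems of L\'evy (see \cite[Chapters 12 and 14]{Wil}), valid for any filtration $(\mathcal H_n)$. The \emph{zero-one law} states that $\P(A\mid\mathcal H_n)\to\mathbf 1_A$ a.s.\ for $A\in\sigma(\bigcup_n\mathcal H_n)$. The \emph{conditional Borel--Cantelli lemma} states that events $A_n\in\mathcal H_{n+1}$ a.s.\ occur infinitely often on $\{\sum_n\P(A_n\mid\mathcal H_n)=\infty\}$.

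\subsection{The supermartingale associated with the exit time}

In this subsection only, the walk starts at the root of an arbitrary finite tree $\T_0$.

\begin{proposition}\label{prop:super}
Suppose that $\varepsilon:=1-2\nub q_\infty\geq0$. Then $\tau<\infty$ a.s. If $\varepsilon>0$, then $\E[\tau]\leq 2\,\sharp\T_0/\varepsilon$.
\end{proposition}

\begin{proof}
The assumption implies that $\rho>1$ and $\nub<\infty$. For a finite tree $T$ and $x\in T$, define
$$
h_T(x):=1+2\sum_{w\in T:\ x\prec w}\rho^{|x|-|w|},\qquad H(T,x):=\sum_{u\preceq x}h_T(u).
$$
(The quantity $H(T,x)$ is the mean time needed to cross the loop from $x$ if the tree stops growing. We only use the formula.) Set $H_n:=H(\T_n,S_n)\ind{n<\tau}$. Since $1\leq h_T\leq2\,\sharp T$, we have $0\leq H_n\leq 2(n+1)\sharp\T_n$, so $H_n$ is integrable.

We compute the effect of one step on the event $\{n<\tau\}$, writing $x=S_n$ and $h=h_{\T_{n+1}}$. During the growth, each new leaf increases $H$ by
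$$
2\sum_{u\preceq x}\rho^{|u|-|x|-1}=2q_{|x|+1}.
$$
Next, a jump to one of the children $x^1,\ldots,x^k$, say $x^i$, adds $h(x^i)$. A jump to the father subtracts $h(x)$; this is also true for $x=o$, because $H_{n+1}$ is then $0$. Splitting the descendants of $x$ among the subtrees of its children gives $\rho h(x)=\rho+\sum_{i=1}^k(h(x^i)+1)$. Given $\G_n$, the mean change due to the jump is thus
$$
\frac{\sum_{i=1}^k h(x^i)-\rho h(x)}{k+\rho}=-1.
$$
Adding the two contributions, we get
\begin{equation}\label{eq:drift}
\E[H_{n+1}-H_n\mid\F_n]=\big(2\nub q_{|S_n|+1}-1\big)\ind{n<\tau}\leq-\varepsilon\ind{n<\tau}.
\end{equation}
Hence $(H_n)$ is a non-negative supermartingale, and it converges a.s.\ to a finite limit. On $\{\tau=\infty\}$, infinitely many jumps go to a child, and $H_{n+1}-H_n\geq1$ for each of them. This event therefore has probability zero. Finally, taking expectations in \eqref{eq:drift} and summing over $n<N$ gives $\varepsilon\,\E[\tau\wedge N]\leq H_0\leq2\,\sharp\T_0$ for all $N$.
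\end{proof}

\subsection{The ruin problem along an ancestral line}

From now on $\T_0=\{o\}$, and the parameters are arbitrary. Put $\varphi(-1):=0$ and $\varphi(j):=1+\rho+\cdots+\rho^j$ for $j\geq0$.

\begin{lemma}\label{lem:ruin}
Fix a vertex $v\neq o$. Let $\eta$ be a $(\G_n)$-stopping time such that, a.s.\ on $\{\eta<\infty\}$, we have $v\in\T_{\eta+1}$, $S_\eta\prec v$, and the loop is crossed after time $\eta$. Then, on $\{\eta<\infty\}$,
$$
\P\big(\text{after time $\eta$, the walk visits $v$ before crossing the loop}\mid\G_\eta\big)=\frac{\varphi(|S_\eta|)}{\varphi(|v|)}.
$$
\end{lemma}

\begin{proof}
For $n\geq\eta$, let $X_n$ be the height of the last common ancestor of $S_n$ and $v$. Send $X$ to $-1$ when the loop is crossed, and stop it when it reaches $-1$ or $|v|$. Before being stopped, $X$ can move only when $S_n\prec v$. In that case, if $S_n$ has $k$ children in $\T_{n+1}$, then given $\G_n$ it moves by $+1$ with probability $1/(k+\rho)$, moves by $-1$ with probability $\rho/(k+\rho)$, and otherwise stays put. As $\varphi(j+1)-\varphi(j)=\rho\,(\varphi(j)-\varphi(j-1))$, the process $\varphi(X_n)$ is a bounded martingale. By assumption $X$ is eventually stopped, and the formula follows by optional stopping.
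\end{proof}

\subsection{Mean local times of the first excursion}

Let $L(v)$ be the number of jumps from $v^0$ to $v$ in the first excursion, and let
$$
a_d:=\sum_{|v|=d}\E[L(v)]\qquad(d\geq0).
$$
We first show that, on average, the first excursion visits at most one vertex of each level.

\begin{lemma}\label{lem:level}
For every $d\geq1$, we have $\sum_{|v|=d}\P(L(v)\geq1)\leq1$.
\end{lemma}

\begin{proof}
For $n\geq1$, let $\pi_n$ be the probability that the walk reaches height $n$ before time $\tau$. It is positive because $\nu(0)<1$. For $|v|=d$, let $\theta_v$ be the time of the first visit to $v$. Let $E_v$ be the event that $\theta_v<\tau\wedge n$ and that the walk then reaches height $d+n$ before jumping from $v$ to $v^0$. By (R), $\P(E_v)=\pi_n\,\P(\theta_v<\tau\wedge n)$.

The walk cannot reach height $d+n$ before time $n$. On $E_v$, the first vertex of height $d+n$ that it visits is thus a descendant of $v$, and this visit occurs before $\tau$. The events $E_v$ are therefore disjoint, and
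$$
\pi_n\sum_{|v|=d}\P(\theta_v<\tau\wedge n)\leq \pi_{d+n}\leq \pi_n .
$$
Divide by $\pi_n$ and let $n\to\infty$.
\end{proof}

On $\{\tau<\infty\}$, the first excursion is a closed path, so $L(v)$ is also the number of its jumps from $v$ to $v^0$. Moreover $L(o)=1$. Consequently, if $\tau<\infty$ a.s., then $a_0=1$ and
\begin{equation}\label{eq:tau}
\E[\tau]=1+2\sum_{d\geq1}a_d .
\end{equation}

\begin{proposition}\label{prop:rec}
Suppose that $\tau<\infty$ a.s. Then, for every $d\geq1$, we have $0<a_d\leq1+q_d$ and
\begin{equation}\label{eq:rec}
a_d=\nub q_d\,(a_{d-1}+a_d).
\end{equation}
\end{proposition}

\begin{proof}
Fix $v$ with $|v|=d$. Let $\eta_0$ be the time $n<\tau$ at which $v$ is created, meaning that $v\in\T_{n+1}\setminus\T_n$. For $k\geq1$, let $\eta_k$ be the $k$-th time $n<\tau$ such that $(S_{n-1},S_n)=(v,v^0)$. Times that do not exist are set to $\infty$. These are $(\G_n)$-stopping times at which the walk stands at $v^0$. Almost surely, $\{\eta_0<\infty\}=\{v\in\T_\tau\}$ and $\{\eta_k<\infty\}=\{L(v)\geq k\}$ for $k\geq1$. By Lemma \ref{lem:ruin}, for all $k\geq0$,
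$$
\P(L(v)\geq k+1)=p\,\P(\eta_k<\infty),\qquad\text{where }p:=\frac{\varphi(d-1)}{\varphi(d)}=\frac{q_d}{1+q_d}.
$$
Thus $\P(L(v)\geq k)=p^k\,\P(v\in\T_\tau)$ for $k\geq1$, and summing over $k$ yields
\begin{equation}\label{eq:edge}
\E[L(v)]=q_d\,\P(v\in\T_\tau)=(1+q_d)\,\P(L(v)\geq1).
\end{equation}
Lemma \ref{lem:level} now gives $a_d\leq1+q_d$, and clearly $a_d\geq\pi_d>0$.

The vertices of height $d$ are created while the walk is at height $d-1$. Since $\xi_n$ is independent of $\F_n$, we have, in $[0,\infty]$,
$$
\sum_{|v|=d}\P(v\in\T_\tau)=\sum_{n\geq0}\E\big[\xi_n\ind{n<\tau,\ |S_n|=d-1}\big]=\nub\,\E\big[\sharp\{n<\tau:|S_n|=d-1\}\big].
$$
A jump from height $d-1$ goes either to the father or to a child, so the last expectation equals $a_{d-1}+a_d$. Summing the first equality of \eqref{eq:edge} over $|v|=d$ proves \eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

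Suppose for a moment that $\tau<\infty$ a.s. By Proposition \ref{prop:rec}, the numbers $a_d$ are positive and finite, and $\nub q_d=a_d/(a_{d-1}+a_d)<1$. In particular $\nub<\infty$, and for all $d\geq1$,
\begin{equation}\label{eq:ratio}
\frac{a_d}{a_{d-1}}=\frac{\nub q_d}{1-\nub q_d},\qquad a_d\leq 1+q_d\leq1+\frac1{\nub}.
\end{equation}
The ratio $a_d/a_{d-1}$ increases with $d$ and the sequence $(a_d)$ is bounded, so the ratio never exceeds $1$. This means that $2\nub q_d\leq1$ for all $d$. In view of \eqref{eq:threshold}, we have shown that
\begin{equation}\label{eq:necessary}
\P(\tau<\infty)=1\quad\Longrightarrow\quad\rho\geq1+2\nub .
\end{equation}

\medskip\noindent\textbf{Transience.}
Let $\rho<1+2\nub$. By \eqref{eq:necessary}, $\alpha:=\P(\tau=\infty)>0$.

The walk visits infinitely many vertices a.s. Indeed, as long as exactly $r$ vertices have been visited, its position has at most $r-1$ visited children. Each step then leads to an unvisited vertex with conditional probability at least $(1-\nu(0))/(r+\rho)$, so such a step eventually occurs.

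Fix a vertex $u$, and let $A$ be the event that $u$ is visited finitely many times. As $u$ has finitely many ancestors, there are a.s.\ infinitely many times $n$ at which $S_n$ is visited for the first time and $S_n\not\preceq u$. At any such time, (R) shows that the walk has conditional probability $\alpha$ of staying forever in the subtree of $S_n$, which does not contain $u$. Hence $\limsup_n\P(A\mid\F_n)\geq\alpha>0$ a.s., and the zero-one law gives $\P(A)=1$. There are countably many vertices $u$, so the walk is transient.

\medskip\noindent\textbf{Recurrence.}
Let $\rho\geq1+2\nub$. By \eqref{eq:threshold}, Proposition \ref{prop:super} and the strong Markov property, all the times $\tau_k$ are finite a.s. In particular, the root is visited infinitely often. Fix $v\neq o$. On $\{v\in\T_{\tau_k}\}$, Lemma \ref{lem:ruin} shows that, given $\G_{\tau_k}$, the walk visits $v$ between $\tau_k$ and $\tau_{k+1}$ with probability $1/\varphi(|v|)$. By the conditional Borel--Cantelli lemma, $v$ is a.s.\ visited infinitely often on the event that it is created.

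\medskip\noindent\textbf{Null recurrence.}
Let $\rho=1+2\nub$. We have just seen that $\tau<\infty$ a.s., so \eqref{eq:ratio} holds, with $\nub q_d=(1-\rho^{-d})/2$. Therefore
$$
a_d=\prod_{j=1}^d\frac{1-\rho^{-j}}{1+\rho^{-j}} .
$$
This product has a positive limit because $\sum_j\rho^{-j}<\infty$, and \eqref{eq:tau} gives $\E[\tau]=\infty$.

Now fix $k\geq0$. With positive probability, the step made at time $\sigma_k$ creates a leaf and jumps to it. On that event, by (R), the time then needed to come back to $o$ is distributed as $\tau$. Hence $\E[\sigma_{k+1}-\sigma_k]=\infty$. The same argument at time $\tau_k$ gives $\E[\tau_{k+1}-\tau_k]=\infty$.

\medskip\noindent\textbf{Positive recurrence.}
Let $\rho>1+2\nub$, so that $\varepsilon=1-2\nub q_\infty>0$. We have $\sharp\T_{\tau_k}=1+\sum_{n\geq0}\xi_n\ind{n<\tau_k}$, where $\{n<\tau_k\}\in\F_n$ is independent of $\xi_n$. Applying Proposition \ref{prop:super} at time $\tau_k$, we get
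$$
\E[\tau_{k+1}-\tau_k]\leq\frac2\varepsilon\,\E[\sharp\T_{\tau_k}]=\frac2\varepsilon\big(1+\nub\,\E[\tau_k]\big).
$$
By induction, $\E[\tau_k]<\infty$ for all $k$. Since $\sigma_k\leq\tau_k$, the theorem is proved. \qed

\end{document}
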